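# Quark Number Susceptibility in Hard Thermal Loop Perturbation Theory: Exact One-Loop Result, Two-Loop Correction, and Convergence of the Mass Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quark number susceptibility that obeys the thermodynamic sum rule in Hard Thermal Loop perturbation theory. At one loop we reduce its pole and Landau damping contributions to a single integral with positive weight. Its expansion in the thermal quark mass converges when the plasmino minimum lies below $\pi T$, this radius is exact, and the partial sums give two-sided bounds. At two loops we prove that the expansion in the quark and Debye masses is free of logarithms and converges for $2m_q+m_D<2\pi T$. We obtain the two-loop susceptibility in closed form through order $g^5$, correcting the published result.

---

The equilibrium fluctuations of a conserved charge can be found by differentiating the pressure or by integrating the correlation function of the charge density. The thermodynamic sum rule states that both routes give the same answer [1]. In the quark-gluon plasma the quantity of interest is the quark number susceptibility (QNS), which governs baryon and charge fluctuations in heavy-ion collisions [2]. Its weak-coupling series is known through order $g^6\ln g$ [3] but behaves poorly at realistic couplings. This has motivated resummations based on Hard Thermal Loops (HTL) [4].

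Chakraborty, Mustafa and Thoma [5] pointed out that in HTL perturbation theory (HTLpt) [6] the sum rule requires HTL vertices along with HTL propagators. They wrote the one-loop QNS as a sum over quasiparticle poles weighted by squared residues, and left the two-loop correction open. Blaizot, Iancu and Rebhan [7] observed that this expression contains a spurious $g^2\ln g$ term. It was later replaced by pole terms of unit weight plus a Landau damping integral [8], and the full one-loop pressure was evaluated numerically in Ref. [9]. The two-loop [10,11] and three-loop [12] results rest on an expansion in $m_q/T$ and $m_D/T$, truncated at order $g^5$. The only test of this expansion in QCD known to us is the numerical one-loop comparison of Ref. [9].

Here we first solve the one-loop problem for all $m_q/T$ and find the exact radius of convergence, Eqs. (8) and (9). We then prove convergence at two loops in the domain (13). Finally we compute the two-loop QNS, Eq. (29), which differs from Ref. [11] at orders $g^4$ and $g^5$.

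We work in imaginary time and in $d=3-2\epsilon$ spatial dimensions, with $\overline{\rm MS}$ scale $\Lambda$. The HTL quark action is $\bar\psi\,\mathcal D\,\psi$ with

$$
\mathcal D=\gamma\cdot D-m_q^2\left\langle \gamma\cdot v\,\frac1{v\cdot D}\right\rangle ,\qquad v=(1,-i\hat{\mathbf v}),\quad v^2=0, \tag{1}
$$

where the brackets denote the average over $\hat{\mathbf v}$. Let the chemical potential depend on time, $\mu(\tau)=\mu+\dot\phi(\tau)$ with $\phi$ periodic. Then $\mathcal D[\mu(\tau)]=e^{\phi}\mathcal D[\mu]e^{-\phi}$, so no quark loop depends on $\phi$. Two functional derivatives of $\ln Z$ show that the density correlator at zero spatial momentum is independent of $\tau$. At every loop order, therefore,

$$
S_{00}(\omega,\mathbf 0)=2\pi T\chi\,\delta(\omega),\qquad 
\chi=\left.\frac{\partial^2P}{\partial\mu^2}\right|_{\mu=0,\ m_q,\,m_D\ {\rm fixed}} . \tag{2}
$$

This is the sum rule, and it selects the derivative at fixed masses. For variationally determined masses, as in Ref. [11], it equals the total derivative.

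We write the $\mu$-dependent part of the pressure as $N_cN_f(p_1+p_2+\dots)$ and normalize to $\chi_f=N_cN_fT^2/3$. The momenta $K$ and $K'=K+Q$ are fermionic, with $k_0=2\pi T(n+\frac12+\theta)$ and $\theta=i\mu/2\pi T$, while $Q$ is bosonic. With $\int_K=T\sum_{k_0}\int d^dk/(2\pi)^d$ we define

$$
b=\int_Q\frac1{Q^2},\qquad f=\int_K\frac1{K^2},\qquad f_2=\int_K\frac1{K^4}.
$$

For $d=3$ one has $b=T^2/12$ and $f=T^2B_2/2$, where $B_2=\theta^2-\frac1{12}$. We also use $\hat m=m/2\pi T$, $x=m_q/\pi T$ and $\lambda(s)=\sum_{n\ge0}(2n+1)^{-s}$.

We begin with the one-loop term. With $\omega=-ik_0$, the two helicity components of the inverse propagator are

$$
D_\pm=-(\omega\mp k)\left[1-\frac{m_q^2}{\omega^2}F\!\left(\pm\frac k\omega\right)\right],
$$

$$
F(z)=\left\langle\frac{1-c}{(1-z)(1-zc)}\right\rangle=\frac1{z(1-z)}-\frac{\operatorname{artanh}z}{z^2}, \tag{3}
$$

where $c=\hat{\mathbf v}\cdot\hat{\mathbf k}$ and the last form holds for $d=3$. Since $F(z)+F(-z)=2/(1-z^2)$, the term of order $m_q^2$ in $p_1=2\int_K\ln(-D_+D_-)$ is $4m_q^2f$. The remainder converges after two $\mu$-derivatives, so we may set $d=3$. The two helicities join into one integral over the real line:

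$$
\frac{\chi_1}{\chi_f}=1-3x^2-\frac6{\pi^2T}\sum_\nu\Phi''(\nu),\qquad
\Phi(\nu)=\nu^3\!\int_{-\infty}^{\infty}\!dy\,y^2\big[\ln(1+aF(iy))-aF(iy)\big]. \tag{4}
$$

Here $a=m_q^2/\nu^2$ and $\nu=\pi T,3\pi T,\dots$. On the positive imaginary axis ${\rm Im}\,F=\arctan y/y^2-1/[y(1+y^2)]$ is positive.

To evaluate (4) we invert $F$ in the upper half plane, using its boundary values:

- On $-1<z<1$, $F$ is an average of log-convex functions and tends to $+\infty$ at both ends. It has a single minimum $F_0=F(z_0)$, with $z_0\simeq-0.44$.
- For real $|z|>1$, ${\rm Im}\,F=-\pi/2z^2$.
- $F\simeq1/(1-z)$ near $z=1$, $F\simeq-\frac12\ln(1+z)$ near $z=-1$, and $F\simeq-(1+i\pi/2)/z^2$ at infinity.

The dispersion relation is $\omega^2=m_q^2F(k/\omega)$. Hence $E_0=m_q\sqrt{F_0}\simeq0.928\,m_q$ is the well-known minimum of the plasmino branch [13].

Let $w$ lie in the upper half plane or in the interval $(0,F_0)$. As $z$ runs along the real axis from $1^+$ through infinity to $1^-$, the function $F-w$ has no zero and stays in the closed lower half plane. Its argument increases from $-\pi$ to $0$. The small semicircle above $z=1$ adds another $\pi$. By the argument principle, $F(z)=w$ has exactly one solution $Z(w)$ with ${\rm Im}\,Z>0$, and $Z$ is analytic.

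For real $t\ge F_0$, the real solution $z\ge z_0$ of $F(z)=t$ moves into the upper half plane when $t$ does. By uniqueness it is the boundary value of $Z$, so $Z$ is real for $t\ge F_0$. In the same way $Z=O(|w|^{-1/2})$ as $w\to0$.

The integral in (4) is twice the real part of its half $y>0$. There $w=F(iy)$ runs from $1$ to $0$ through the upper half plane. We take $w$ as the integration variable, deform its path onto the real interval and integrate by parts. The boundary terms vanish, and only $t<F_0$ contributes:

$$
\Phi(\nu)=\frac23\nu^3\int_0^{F_0}dt\,h(t)\frac{a^2t}{1+at}
=\frac43\int_0^{E_0}dE\,H(E)\frac{\nu}{\nu^2+E^2}. \tag{5}
$$

Here $h={\rm Im}\,Z^3$, $E=m_q\sqrt t$ and $H={\rm Im}\,k_*^3$, where $k_*=EZ$. Thus $k_*(E)$ is the complex momentum of the quark mode at an energy too low for it to propagate. This one evanescent mode accounts for both poles and the Landau cut.

The function $H$ changes sign exactly once. To see this, compare the terms of order $a^2$ in (4) and (5):

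$$
\frac43\int_0^{F_0}dt\,t\,h=\int_{-\infty}^\infty dy\left[\frac1{1-iy}-\frac{\arctan y}{y}\right]^2=0-2\pi\ln2+2\pi\ln2=0. \tag{6}
$$

Hence $\int_0^{E_0}H\,dE=0$. The curve $Z(t)$ ends at $z_0<0$ and cannot meet the imaginary axis, where ${\rm Im}\,F>0$. It therefore lies in the second quadrant, $h$ is positive near $F_0$, and $h$ vanishes only on the ray $z=re^{2\pi i/3}$. From $(z^2F)'=2z/[(1-z)^2(1+z)]$ we find on this ray

$$
\frac{d}{dr}\left(r^2\,{\rm Im}\,F\right)=\frac{\sqrt3\,r^2(1-r)}{|1-z|^4\,|1+z|^2}. \tag{7}
$$

So $r^2\,{\rm Im}\,F$ rises from zero and then falls, and it has at most one positive zero. Together with (6), this shows that $h$ is negative below some $t_1$ and positive above it. Consequently $W(E)=\int_E^{E_0}H\,dE'$ is positive for $0<E<E_0$ and vanishes at both ends.

Inserting (5) into (4) gives the one-loop QNS for arbitrary $m_q/T$:

$$
\begin{aligned}
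\frac{\chi_1}{\chi_f}&=1-3x^2+\frac1{\pi^5T^4}\int_0^{E_0}dE\,H(E)\,{\rm Re}\,\psi''\!\left(\frac12+\frac{iE}{2\pi T}\right)\\
&=1-3x^2+\frac{192}{\pi^2T}\int_0^{E_0}dE\,E\,W(E)\sum_\nu\frac{\nu(\nu^2-E^2)}{(\nu^2+E^2)^4}.
\end{aligned} \tag{8}
$$

Similar digamma kernels occur in HTL photon sums [14], where the integrand is real and no complex root is needed. The mass expansion of (8) is

$$
\frac{\chi_1}{\chi_f}=1-3x^2-\frac6\pi\sum_{j\ge3}\frac{(2j-2)(2j-3)}{j}\,\lambda(2j-1)\,I_j\,(-x^2)^j ,
$$

$$
I_j=-\int_{-\infty}^\infty dy\,y^2F(iy)^j=\frac{2j}3\int_0^{F_0}dt\,t\,(t^{j-2}-t_1^{j-2})\,h(t). \tag{9}
$$

The last integrand is nonnegative, and it is positive near $F_0$. Hence $I_j>0$ and $I_j^{1/j}\to F_0$. *The series converges for $E_0<\pi T$, i.e. for $m_q<1.078\,\pi T$, and diverges for $E_0>\pi T$.*

Moreover, the $N$-th derivative of $(1-u)/(1+u)^4$ has the sign $(-1)^N$ for $0\le u<1$. Taylor's theorem in $u=E^2/\nu^2$ and the positivity of $W$ then show that *successive partial sums bound $\chi_1$ alternately from below and above* throughout the range of convergence.

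With $y=\tan\varphi$, the first coefficient is

$$
I_3=\int_{-\pi/2}^{\pi/2}\!d\varphi\left[3\cot^2\!\varphi\,(\varphi-\sin\varphi\cos\varphi)^2-\sin^2\!\varphi\cos^2\!\varphi\right]=\frac\pi4(10-\pi^2). \tag{10}
$$

For $N_c=3$ and $m_q^2=g^2T^2/6$ this gives, for all $0<\alpha_s<5$,

$$
0<\frac{\chi_1}{\chi_f}-\left(1-\frac{2\alpha_s}\pi\right)<\frac{31}{18}(10-\pi^2)\,\zeta(5)\left(\frac{\alpha_s}\pi\right)^3\simeq0.233\left(\frac{\alpha_s}\pi\right)^3 . \tag{11}
$$

That fixed masses reproduce the order $\alpha_s$ was noted in Refs. [7,8]. The bound (11) shows that the whole one-loop resummation moves this result by less than $10^{-3}$ for $\alpha_s\le0.5$. The much larger effect found in Ref. [5] is therefore not a consequence of the sum rule.

We now turn to two loops, where the graphs containing a quark loop give

$$
p_2=-\frac12g^2C_F\int_Q\Delta_{\mu\nu}(Q)\,X_{\mu\nu}(Q). \tag{12}
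$$

Here $\Delta=(Q^2+\Pi)^{-1}$ is the HTL gluon propagator in Feynman gauge. The tensor $X$ is the one-loop current correlator with HTL propagators and vertices, normalized by $X_{00}(0)=\partial_\mu^2p_1$. We shall show that every coefficient of the Laurent expansion of $\partial_\mu^2p_2$ in $\epsilon$ is analytic in $m_D$ and $m_q^2$ for

$$
2|m_q|+|m_D|<2\pi T. \tag{13}
$$

The idea is to split each propagator into a polynomial in the masses and a rapidly decreasing remainder.

Two estimates are needed. With $L_K=\ln(2+|K|/T)$, integration over $c$ gives

$$
\left\langle\frac1{|v\cdot K|}\right\rangle\le\frac{CL_K}{|K|},\qquad
\left\langle\frac1{|v\cdot K|^n}\right\rangle\le\frac{C}{|K|\,|k_0|^{n-1}}\quad(n\ge2). \tag{14}
$$

Next, give the spatial momentum an imaginary part of size at most $\eta$. The first form of $F$ in (3) then yields $|m_q^2F/\omega^2|\le|m_q|^2/(\pi T-\eta)^2$. For $|m_q|+\eta<\pi T$ the quark propagator is therefore analytic and equals the geometric series $S=\sum_jS_0(\Sigma S_0)^j$. The remainder after $J$ terms is $O(L_K^J/|K|^{2J+1})$.

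These bounds hold uniformly on compact sets of masses, for $d$ near 3 and for small complex $\mu$. Since $|v\cdot K|$ is bounded away from zero, shifting $K$ by $Q$ costs at most a polynomial in $|Q|$.

First consider $X(Q)$. By (14), the HTL three- and four-point vertices are $O(1/|K||k_0|)$ and $O(1/|K|k_0^2)$. All terms of $X$ with two or more factors of $m_q^2$ are thus bounded by a polynomial in $|Q|$ times the convergent sum-integral $\int_KL_K^2/(K^4k_0^2)$. For the term linear in $m_q^2$ we put $\mathcal G=(v\cdot D)^{-1}$ and use $\{\gamma\cdot D,\gamma\cdot v\}=2v\cdot D$ to obtain

$$
{\rm Tr}\left[(\gamma\cdot D)^{-1}\gamma\cdot v\,\mathcal G\right]={\rm Tr}\,(\gamma\cdot D)^{-2}+\tfrac12{\rm Tr}\left[(\gamma\cdot D)^{-2}\,\gamma\cdot v\,[\mathcal G,\gamma\cdot D]\right]. \tag{15}
$$

The first term acts as an ordinary quark mass with $M^2=2m_q^2$. The ordinary polarization tensor grows polynomially, its only pole is independent of $\mu$, and its static limit is analytic for $|{\rm Im}\,q|<2\pi T$.

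In the second term the commutator is proportional to $\mathcal G\,v_\alpha G_{\alpha\mu}\gamma_\mu\,\mathcal G$, where $G_{\alpha\mu}$ is the field strength. The Dirac trace vanishes unless $(\gamma\cdot D)^{-2}$ supplies a second field strength. The contribution to $X$ is then a polynomial in $Q$ times $\int_K[K^2K'^2\,v\cdot K\,v\cdot K']^{-1}$, whose angular average converges by (14).

It follows that $\partial_\mu^2X$ is finite at $\epsilon=0$, polynomially bounded, and analytic for $|m_q|<\pi T$. For $q_0=0$ we route the momenta as $K\pm Q/2$. This shows that $\partial_\mu^2X_{00}$ is even in $q$, and analytic and polynomially bounded for $|{\rm Im}\,q|\le2\eta$ whenever $|m_q|+\eta<\pi T$.

Second, split the gluon propagator as $\Delta=\Delta^<+\Delta^>$. For $q_0\ne0$ the eigenvalues of $\Pi/m_D^2$ lie in $[0,1]$, and we let $\Delta^<$ be the first $J$ terms of the geometric series. For $q_0=0$ only $\Delta_{00}=1/(q^2+m_D^2)$ depends on $m_D$. There we take the first $J$ terms of the expansion in $\rho=(4\pi^2T^2-m_D^2)/(q^2+4\pi^2T^2)$.

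In both cases $\Delta^<$ is a polynomial in $m_D^2$ and $\Delta^>=O(|Q|^{-2J-2})$. For large $J$ the contribution of $\Delta^>$ converges absolutely at $d=3$. Its nonstatic part is analytic in $m_D^2$ for $|m_D|<2\pi T$. Its static part is proportional to

$$
\int\frac{d^3q}{(2\pi)^3}\frac{\xi(q)}{q^2+m_D^2}=\frac1{4\pi^2}\int_{-\infty}^\infty dq\,\frac{q\,\xi(q)}{q+im_D},\qquad \xi=\rho^J\,\partial_\mu^2X_{00}(0,q). \tag{16}
$$

Raising the contour to ${\rm Im}\,q=2\eta$ continues (16) analytically to ${\rm Re}\,m_D>-2\eta$, which covers (13).

Third, in the contribution of $\Delta^<$ split also $S=S^<+S^>$ after $J$ terms. The terms without $S^>$ form a polynomial in the masses, which has no bearing on convergence. Every other term has the form $\int_K{\rm tr}\,S^>(K)\,\Xi(K)$, where $\Xi$ is a one-loop quark self-energy.

If $P$ is the loop momentum in $\Xi$, each HTL vertex is $O(L_P/|P|)$ by (14). Hence $\Xi$ converges absolutely, except for the terms with bare internal lines and at most one HTL vertex. Among these the tadpole vanishes because $v^2=0$. The others are ordinary bubbles, because $(\gamma\cdot v)(\gamma\cdot P)(\gamma\cdot v)=2(v\cdot P)\,\gamma\cdot v$ cancels the HTL denominator.

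The Laurent coefficients of $\Xi$ are therefore analytic for $|m_q|<\pi T$ and grow with a power of $|K|$ that does not depend on $J$. For large $J$ the $K$-integral converges uniformly, and the $\mu$-derivatives may be taken by Cauchy's formula.

This proves the claim. The mass insertion and counterterm graphs are multiples of $m_q^2\,\partial p_1/\partial m_q^2$ and are analytic as well. Thus *the two-loop QNS is a power series in $m_D$ and $m_q^2$, without logarithms of the masses, which converges in the domain (13).* With leading-order masses and $N_c=N_f=3$, this domain is $\alpha_s<6\pi/25\simeq0.75$.

We now compute the coefficients. Terms odd in $m_D$ arise only from (16), and the residue at $q=im_D$ gives all of them:

$$
\chi_2^{\rm odd}=N_cN_f\,\frac{g^2C_F\,Tm_D}{8\pi}\,\partial_\mu^2X_{00}(0,q=im_D). \tag{17}
$$

The term linear in $m_D$ is proportional to $\partial_\mu^4p_1=2/\pi^2+O(m_q^6)$, which is known for all $m_q$ from (5).

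For $m_q=0$, integration over $\mathbf k$ gives

$$
X_{\mu\mu}=-8f+4Q^2\,T\sum_{k_0}B,\qquad X_{00}=-4f+2T\sum_{k_0}\left[(k_0+k_0')^2+q^2\right]B, \tag{18}
$$

with $B=(4\pi q)^{-1}\arctan[q/(|k_0|+|k_0'|)]$. Inserting this into (17), we obtain

$$
\left.\frac{\chi_2^{\rm odd}}{\chi_f}\right|_{m_q=0}=\frac{6C_F\alpha_s}{\pi}\,\hat m_D\left[1+\sum_{l\ge1}\frac{4l}{2l+1}\lambda(2l+1)\,\hat m_D^{2l}\right]. \tag{19}
$$

This series has radius $\hat m_D=1$, so the domain (13) is optimal at $m_q=0$.

At $m_q=m_D=0$ one has the standard result $p_2=2g^2C_F(2b-f)f$. The term of order $m_D^2$ is $\frac12g^2C_F\int_Q\Pi_{\mu\nu}X_{\mu\nu}/Q^4$. By (16), $X_{00}$ is to be subtracted at $q=0$ in the static mode. We may make the same subtraction for $q_0\ne0$, where the subtracted value vanishes by (2). The $\mu$-dependent part then converges at $d=3$.

For $q_0\neq0$ and $y=q/|q_0|$,

$$
\Pi_{\mu\nu}X_{\mu\nu}=m_D^2(1+y^2)\left[F_TX_{\mu\mu}+(F_L-F_T)(1+y^{-2})X_{00}\right], \tag{20}
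$$

where $F_L=\int_1^\infty dt/[t^2(t^2+y^2)]$ and $2F_T+F_L=1/(1+y^2)$. The $y$-integrals follow from

$$
\int_0^\infty\! dy\,\frac{y\arctan(y/s)}{t^2+y^2}=-\frac\pi2\ln(s+t)+{\rm const},\qquad
\int_0^\infty\! dy\,\frac{\arctan(y/s)}{y(t^2+y^2)}=\frac\pi{2t^2}\ln\!\left(1+\frac ts\right).
$$

Let $q_0=2\pi Tl$ and $\Omega=\max(|k_0|,|k_0'|,|q_0|)$, taking $\theta$ real and small. Up to terms independent of $\theta$ we find

$$
\int\frac{d^3q}{(2\pi)^3}\frac{\Pi_{\mu\nu}X_{\mu\nu}}{Q^4}=\frac{m_D^2T}{16\pi^2}\left[-2\sum_{k_0}\ln\Omega+4(1-\ln2)\!\!\sum_{k_0k_0'<0}\!\!\frac{|k_0k_0'|}{q_0^2}-\frac{2(2\ln2-1)B_2}{|l|}\right]. \tag{21}
$$

For $l=0$ only the first term is present. The coefficient of $\theta^2$ in the bracket is $2\psi'(|l|+\frac12)-2/|l|$ for $l\ne0$, and $\pi^2$ for $l=0$. Since $\sum_{l\ge1}[\psi'(l+\frac12)-1/l]=1+2\ln2-\pi^2/4$, the term of order $m_D^2\theta^2$ is

$$
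p_2\big|_{m_D^2\theta^2}=2g^2C_F\,m_D^2\,\frac{T^2\theta^2}{16\pi^2}\,(1+2\ln2). \tag{22}
$$

The term of order $m_q^2$ follows by contracting the left-hand side of (15) with a free gluon propagator. The four-point vertex drops out, and the Dirac traces give

$$
p_2\big|_{m_q^2}=-4g^2C_F\,m_q^2\Big\{(d-1)\big[(b-f)f_2-\mathcal J\big]-2\mathcal S\Big\},
$$

$$
\mathcal S=\int_{K,Q}\frac1{K^2K'^2Q^2},\qquad
\mathcal J=\int_{K,Q}\frac1{K^2K'^2Q^2}\left\langle\frac{v\cdot Q}{v\cdot K}\right\rangle . \tag{23}
$$

The term with $d-1$ is the mass insertion, and the last term comes from the HTL three-point vertex.

Following the method of Arnold and Zhai [15], we treat the vacuum part of the $Q$-integral and the large-$K$ tail of its thermal part in $d$ dimensions. The rest is computed in position space at $d=3$. At fixed frequencies the spatial integrals of $\mathcal S$ and $\mathcal J$ equal $-\ln\Omega/16\pi^2$ and $j/16\pi^2$, up to constants that drop out of the thermal part.

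To find $j$, take $k_0>0$. The spatial Fourier transform of $1/(K^2\,v\cdot K)$ is $(4\pi)^{-1}\int_r^\infty du\,e^{-k_0u}/(u+\hat{\mathbf v}\cdot\mathbf r)$. We set $u=rt$, integrate over $\hat{\mathbf v}$ and $r$, and integrate once by parts in $t$. With $A=\operatorname{arcoth}t$ this gives

$$
j=\frac12\ln\Omega+\int_1^\infty dt\,\frac{q_0A+|q_0|(1-tA)+\frac12k_0\left[t-(t^2-1)A\right]}{k_0t+|q_0|+|k_0'|}. \tag{24}
$$

In each frequency range the coefficient of $A$ is divisible by the denominator, so the integral is elementary. Up to a common constant,

$$
j=\frac12\ln k_0+\begin{cases}\ln(k_0'/k_0), & q_0\ge0,\\ q_0/k_0, & -k_0\le q_0\le0,\\ -1, & q_0\le-k_0.\end{cases} \tag{25}
$$

The thermal part is the sum over $q_0/2\pi T$ minus the corresponding integral. Put $\kappa=n+\frac12+\theta$ and $\mathcal M(\kappa)=\ln\Gamma(\kappa)-(\kappa-\frac12)\ln\kappa+\kappa-\frac12\ln2\pi$. For $-\ln\Omega$ and $j$, respectively, the Euler–Maclaurin formula gives

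$$
R_S=\mathcal M+\ln n!-(n+\tfrac12)\ln\kappa+\kappa-\tfrac12\ln2\pi,\qquad
R_J=\frac1{12\kappa}-\mathcal M-\frac{B_2}{2\kappa}. \tag{26}
$$

Their $1/\kappa$ tails correspond to $(b+f)f_2$ and $-ff_2$. The vacuum parts are $V$ and $-V/2$, where $V=(16\pi^2)^{-1}(\epsilon^{-1}+2)\int_K\Lambda^{2\epsilon}(K^2)^{-1-\epsilon}$. Hence

$$
\begin{aligned}
\mathcal S&=V+(b+f)f_2+\frac{T^2}{16\pi^2}\sum\left[R_S-\frac{1/6+B_2}{2\kappa}\right],\\
\mathcal J&=-\frac V2-ff_2+\frac{T^2}{16\pi^2}\sum\left[R_J+\frac{B_2}{2\kappa}\right],
\end{aligned} \tag{27}
$$

where the sums run over $n\ge0$ and both signs of $\theta$.

Let $\ell=\ln(\Lambda e^{\gamma_E}/\pi T)$ and $Y=1/\epsilon+4\ell$. The one-loop terms are Hurwitz zeta functions, and for the sums we use $\sum_{n\geq0}\mathcal M''(n+\frac12)=1$. The coefficients of $T^2\theta^2/16\pi^2$ are:

| $V$ | $bf_2$ | $ff_2$ | sum in $\mathcal S$ | sum in $\mathcal J$ |
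|---|---|---|---|---|
| $\frac12Y+1$ | $\frac76\zeta(3)$ | $\frac12Y-\frac7{12}\zeta(3)$ | $1-\frac7{12}\zeta(3)$ | $\frac76\zeta(3)-1$ |

The braces in (23) therefore have the coefficient $(2-2\epsilon)(\frac14Y+\frac32)-2(Y+2)=-\frac32(Y+1)$.

The mass counterterm required at $\mu=0$ is $\Delta m_q^2=-3g^2C_Fm_q^2/16\pi^2\epsilon$ [10]. It contributes $4\Delta m_q^2f$, and $f$ contains $\frac12T^2\theta^2(1+2\epsilon\ell)$. The poles cancel, which is a check on the calculation, and we obtain

$$
p_2\big|_{m_q^2\theta^2}=6g^2C_F\,m_q^2\,\frac{T^2\theta^2}{16\pi^2}\,(1+2\ell). \tag{28}
$$

The QNS through two loops is $\chi=\chi_1-m_q^2\,\partial\chi_1/\partial m_q^2+\chi_2$. Collecting (9), (19), (22), (28) and the massless term, we arrive at

$$
\begin{aligned}
\frac{\chi}{\chi_f}=1+\frac{3C_F\alpha_s}{2\pi}\Big[&-1+4\hat m_D-2(1+2\ln2)\,\hat m_D^2-6\Big(1+2\ln\frac{\Lambda e^{\gamma_E}}{\pi T}\Big)\hat m_q^2\\
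&+\frac{14}3\zeta(3)\,\hat m_D^3+O(\hat m^4)\Big]+O(\hat m_q^6).
\end{aligned} \tag{29}
$$

The first two terms in the bracket reproduce the known orders $g^2$ and $g^3$. They and the term $\frac{14}3\zeta(3)\hat m_D^3$ agree with Eq. (4.3) of Ref. [11]. That equation differs from (29) in three places:

- It has an additional term $[16-12\zeta(3)]\,[\zeta'(-1)/\zeta(-1)+\ln\hat m_D]\,\hat m_D^3$. This is excluded by the analyticity proved above and by (19).
- Its $\hat m_D^2$ term depends on $\Lambda$, although the corresponding sum-integral converges.
- Its $\hat m_q^2$ term, $44.953\,\hat m_q^2$, lacks the $\ln\Lambda$ that must accompany the mass counterterm.

The last disagreement is not confined to $\mu\ne0$. At $\theta=0$, Eq. (21) supplemented by the vacuum polarization reproduces the constant $-2.333$ in the $m_D^2$ term of the pressure of Ref. [11]. For the $m_q^2$ term, however, (27) gives $\zeta'(-1)/\zeta(-1)-\frac12+\frac13\ln2\simeq1.716$ in place of $2.198$. Neither constant enters (29). At three loops the $\alpha_sm_D^2$ and $\alpha_sm_q^2$ terms cancel against mass insertions, so their values do not affect Ref. [12].

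In summary, the one-loop QNS that obeys the thermodynamic sum rule is given exactly by (8). The plasmino minimum sets the radius of convergence of its mass expansion, and the truncation error is bounded by the first omitted term. At two loops the expansion converges for $2m_q+m_D<2\pi T$, and its terms through order $g^5$ are given by (29). These are statements about HTLpt, and they do not add a coefficient to the strict weak-coupling series. We have shown the two-loop domain to be optimal only at $m_q=0$, and convergence at three loops remains open.

---

**References**

[1] D. Forster, *Hydrodynamic Fluctuations, Broken Symmetry, and Correlation Functions* (Benjamin, 1975); L. McLerran, Phys. Rev. D **36**, 3291 (1987).

[2] M. Asakawa, U. Heinz, and B. Müller, Phys. Rev. Lett. **85**, 2072 (2000); S. Jeon and V. Koch, Phys. Rev. Lett. **85**, 2076 (2000).

[3] A. Vuorinen, Phys. Rev. D **67**, 074032 (2003).

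[4] E. Braaten and R. D. Pisarski, Nucl. Phys. B **337**, 569 (1990); Phys. Rev. D **45**, R1827 (1992).

[5] P. Chakraborty, M. G. Mustafa, and M. H. Thoma, Phys. Rev. D **68**, 085012 (2003), hep-ph/0303009; Eur. Phys. J. C **23**, 591 (2002).

[6] J. O. Andersen, E. Braaten, and M. Strickland, Phys. Rev. D **61**, 014017 (1999); **61**, 074016 (2000).

[7] J.-P. Blaizot, E. Iancu, and A. Rebhan, Eur. Phys. J. C **27**, 433 (2003), hep-ph/0206280.

[8] N. Haque and M. G. Mustafa, arXiv:1007.2076; N. Haque, M. G. Mustafa, and M. H. Thoma, Phys. Rev. D **84**, 054009 (2011).

[9] S. Mogliacci, J. O. Andersen, M. Strickland, N. Su, and A. Vuorinen, arXiv:1307.8098.

[10] J. O. Andersen, E. Petitgirard, and M. Strickland, Phys. Rev. D **70**, 045001 (2004), hep-ph/0302069.

[11] N. Haque, M. G. Mustafa, and M. Strickland, arXiv:1302.3228, based on the pressure of arXiv:1212.1797.

[12] N. Haque, A. Bandyopadhyay, J. O. Andersen, M. G. Mustafa, M. Strickland, and N. Su, arXiv:1402.6907.

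[13] E. Braaten, R. D. Pisarski, and T. C. Yuan, Phys. Rev. Lett. **64**, 2242 (1990).

[14] T. Gorda and S. Majumder, arXiv:2610.10771.

[15] P. Arnold and C. Zhai, Phys. Rev. D **50**, 7603 (1994); **51**, 1906 (1995).
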